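\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sphere}{S^{n-1}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\cH}{\mathcal{H}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\VG}{\widetilde{V}_G}
\newcommand{\CG}{\widetilde{C}_{G,\psi}}
\newcommand{\rev}{\pmb{\alpha}^*_K}

\begin{document}

\title[THE GENERAL DUAL ORLICZ-MINKOWSKI PROBLEM]
{A SHORT EXISTENCE PROOF FOR THE GENERAL DUAL ORLICZ-MINKOWSKI PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20; secondary: 52A30, 52A40}
\keywords{dual curvature measure, general dual volume, Minkowski problem,
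Orlicz-Brunn-Minkowski theory.}

\begin{abstract}
A short proof is given of the theorem of Gardner, Hug, Weil, Xing, and Ye on the existence of a convex body whose general dual Orlicz curvature measure is a multiple of a given measure. An extremal body is compared with the bodies obtained from it by moving inward the supporting hyperplanes with normals in a closed set and then dilating. No variational formula for Aleksandrov bodies, weak continuity of curvature measures, Lagrange multiplier, or approximation is needed. The proof also shows that the two growth conditions imposed on the general dual volume in the original theorem can be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Minkowski, Aleksandrov, and Fenchel and Jessen determined which measures on the sphere are surface area measures of convex bodies, and each later branch of the Brunn-Minkowski theory has raised a question of the same kind; see \cite[Sections~8.2 and~9.2]{Sch}. In the dual theory, the relevant measures are the $q$th dual curvature measures of Huang, Lutwak, Yang, and Zhang \cite{HLYZ} and the $(p,q)$-dual curvature measures of Lutwak, Yang, and Zhang \cite{LYZ}. For $q<0$, the former were characterized by Zhao \cite{Zhao} and the latter, when $p>0$ and the underlying norm is Euclidean, by Huang and Zhao \cite{HZ}. Orlicz versions were treated in \cite{XY,ZXY}.

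Gardner, Hug, Weil, Xing, and Ye \cite{GHWXY} united these measures in the general dual Orlicz curvature measure $\CG(K,\cdot)$, which depends on a function $G(t,u)$ on $(0,\infty)\times\sphere$ and a positive function $\psi$ on $(0,\infty)$. (All terms are defined in Section~\ref{prel}.) Their Minkowski problem can be put as follows.

{\em Given $G$, $\psi$, and a nonzero finite Borel measure $\mu$ on $\sphere$, is $\mu$ a constant multiple of $\CG(K,\cdot)$ for some $K\in\Ko$?}

The main theorem of their paper, \cite[Theorem~6.4]{GHWXY}, gives an affirmative answer when $\mu$ is not concentrated on any closed hemisphere, $\psi$ is continuous with
\begin{equation}\label{psi}
\int_1^\infty\frac{\psi(s)}{s}\,ds=\infty,
\end{equation}
the functions $G>0$ and $G_t=\partial G/\partial t<0$ are continuous, and, for some $\ee_0\in(0,1)$ and all spherical caps $\Sigma_\ee(v)$ with $0<\ee\le\ee_0$,
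\begin{equation}\label{growth}
\lim_{t\to0^+}\int_{\Sigma_\ee(v)}G(t,u)\,du=\infty
\qquad\text{and}\qquad
\lim_{t\to\infty}\int_{\sphere}G(t,u)\,du=0.
\end{equation}

In the tradition of Minkowski and Aleksandrov, the solution is found in \cite{GHWXY} by minimizing an integral $F(K)$ of the support function while the general dual volume $\VG(K)$ is held fixed. Most of the effort goes into showing that a minimizer is a solution. This takes a variational formula for Aleksandrov bodies \cite[Lemmas~5.1 and~5.2 and Theorem~5.3]{GHWXY}, built on \cite[Section~4]{HLYZ}, then the weak continuity of $K\mapsto\CG(K,\cdot)$ \cite[Proposition~6.2(ii)]{GHWXY}, and finally the Lagrange multiplier rule for a two-parameter family of bodies. The later treatments known to us also depend on such a formula. They include the variant proved by discrete approximation in \cite{GHXY} and the Musielak-Orlicz extension in \cite{HXYZ}. A more direct derivation of the underlying variational lemma, free of polarity, was given by Schneider \cite[Section~6]{Sch2} in the setting of pseudo-cones.

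We keep the two functionals of \cite{GHWXY} but dispense with all three tools. The equation to be solved says that two probability measures associated with $K$ coincide. If they do not, there is a closed set $E$ on which the first exceeds the second. Moving inward the supporting hyperplanes of $K$ with normals in $E$, all by the same factor, and then dilating at a suitable rate, we decrease both $F$ and $\VG$. This is easy to verify because, along each ray, a small cut of this kind either does nothing or acts exactly as a dilatation. The compactness argument is also shortened. By requiring $\VG(K)$ to be close to its infimum, we force $K$ to contain the unit ball, and as a result neither condition in \eqref{growth} is needed.

Cuts of this type have been used before for other purposes. For polytopes, ours is the polar form of the partial rescaling with which Semenov \cite{Sem} prevents the degeneration of maximizing sequences in the Gauss image problem. Bianchi, B\"or\"oczky, Colesanti, and Yang \cite[Section~5]{BBCY} perturb an extremal body along a closed set of normals in order to establish a smoothness property, before deriving its Euler-Lagrange equation. Our choice of constraint is akin to the restriction to bodies of Gaussian measure at least $1/2$ in work on the Gaussian Minkowski problem \cite{HXZ,Liu}.

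Section~\ref{prel} collects the definitions and the few standard facts required. The cutting argument occupies Section~\ref{cuts}. In Section~\ref{mink}, we prove the existence theorem, Theorem~\ref{main}, and record two consequences. No result from \cite{GHWXY} is used.

\section{Preliminaries and Background}\label{prel}

Our notation agrees with that of \cite{GHWXY}. Thus $o$, $B^n$, and $\sphere$ are the origin, unit ball, and unit sphere in $\R^n$, $1_E$ is the characteristic function of $E$, and $du$ refers to the Hausdorff measure $\cH$ on $\sphere$. For $0<\delta<1$ and $v\in\sphere$, put
$$\Sigma_\delta(v)=\{u\in\sphere:\langle u,v\rangle\ge\delta\}.$$
The total mass of a finite Borel measure $\mu$ on $\sphere$ is $|\mu|$. Such a measure is {\em not concentrated on any closed hemisphere} if $\int_{\sphere}\langle u,v\rangle_+\,d\mu(v)>0$ for all $u\in\sphere$, where $s_+=\max\{s,0\}$.

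Let $\Ko$ be the class of compact convex sets in $\R^n$ having $o$ as an interior point. The {\em support function} and {\em radial function} of $K\in\Ko$ are the positive continuous functions on $\sphere$ given by
$$h_K(v)=\max\{\langle x,v\rangle:x\in K\}
\quad\text{and}\quad
\rho_K(u)=\max\{\lambda>0:\lambda u\in K\}.$$
Because $\rho_K(u)u\in K$,
\begin{equation}\label{basic}
\delta\rho_K(u)\le h_K(v)\qquad\text{whenever }\langle u,v\rangle\ge\delta.
\end{equation}
If $K_i\to K$ in $\Ko$ in the Hausdorff metric, that is, $h_{K_i}\to h_K$ uniformly, then for each $\lambda>1$ we eventually have $\lambda^{-1}K\subset K_i\subset\lambda K$, so $\rho_{K_i}\to\rho_K$ uniformly as well. By the Blaschke selection theorem \cite[Section~1.8]{Sch}, a bounded sequence of nonempty compact convex sets has a subsequence converging to such a set.

For $K\in\Ko$ and $E\subset\sphere$, let
$$\rev(E)=\{u\in\sphere:\rho_K(u)\langle u,v\rangle=h_K(v)\text{ for some }v\in E\}.$$
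At $\cH$-almost every boundary point, $K$ has only one outer unit normal \cite[Theorem~2.2.5]{Sch}. As $x\mapsto x/|x|$ is Lipschitz on $\partial K$, the outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$ is well defined for almost all $u\in\sphere$. The map $\alpha_K$ is continuous on its domain, since a limit of normals is a normal, and $\rev(E)$ differs from $\alpha_K^{-1}(E)$ by a null set.

From now on, $\psi:(0,\infty)\to(0,\infty)$ is continuous, and $G:(0,\infty)\times\sphere\to\R$ is such that $G$ and $G_t$ are continuous and $G_t<0$. The {\em general dual volume} and {\em general dual Orlicz curvature measure} of $K\in\Ko$ are defined in \cite[Section~3]{GHWXY} by
$$\VG(K)=\int_{\sphere}G(\rho_K(u),u)\,du$$
and
$$\CG(K,E)=\frac1n\int_{\rev(E)}
\frac{\rho_K(u)\,G_t(\rho_K(u),u)}{\psi(h_K(\alpha_K(u)))}\,du$$
for Borel sets $E\subset\sphere$. We also put
\begin{equation}\label{sigma}
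\sigma_K(E)=-\int_{\rev(E)}\rho_K(u)\,G_t(\rho_K(u),u)\,du.
\end{equation}
This is the image under $\alpha_K$ of a measure with a positive continuous density. Hence $\sigma_K$ is a nonzero finite Borel measure, and
\begin{equation}\label{density}
\CG(K,E)=-\frac1n\int_E\frac{d\sigma_K(v)}{\psi(h_K(v))}.
\end{equation}

Finally, given a nonzero finite Borel measure $\mu$ on $\sphere$, let
\begin{equation}\label{F}
\varphi(t)=\int_1^t\frac{\psi(s)}{s}\,ds
\qquad\text{and}\qquad
F(K)=\int_{\sphere}\varphi(h_K(v))\,d\mu(v).
\end{equation}
Then $\varphi$ is strictly increasing on $(0,\infty)$, $\varphi(1)=0$, and $t\varphi'(t)=\psi(t)$. The uniform convergence noted above shows that $F$ and $\VG$ are continuous on $\Ko$.

\section{Cutting a convex body along a closed set of normals}\label{cuts}

For $K\in\Ko$, a nonempty closed set $E\subset\sphere$, and $\ee>0$, define
\begin{equation}\label{cut}
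K_\ee=\{x\in K:\langle x,v\rangle\le e^{-\ee}h_K(v)\text{ for all }v\in E\}.
\end{equation}
It is immediate that $K_\ee\in\Ko$, with
\begin{equation}\label{incl}
e^{-\ee}K\subset K_\ee\subset K
\qquad\text{and}\qquad
h_{K_\ee}\le e^{-\ee1_E}\,h_K.
\end{equation}

\begin{lemma}\label{radial}
If $u\in\rev(E)$, then $\rho_{K_\ee}(u)=e^{-\ee}\rho_K(u)$ for all $\ee>0$. If $u\in\sphere\setminus\rev(E)$, then $\rho_{K_\ee}(u)=\rho_K(u)$ when $\ee>0$ is small enough, depending on $u$.
\end{lemma}

\begin{proof}
Let $x=\rho_K(u)u$. In the first case, $\langle x,v\rangle=h_K(v)$ for some $v\in E$, so $\lambda x\in K_\ee$ forces $\lambda\le e^{-\ee}$, while $e^{-\ee}x\in K_\ee$ by \eqref{incl}. In the second case, $\langle x,v\rangle/h_K(v)<1$ for all $v\in E$. Since $E$ is compact, the maximum of this quotient over $E$ is less than $1$, so $x\in K_\ee$ for small $\ee$.
\end{proof}

The next result says that a body that fails to solve the Minkowski problem can be improved in both functionals at once.

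\begin{proposition}\label{improve}
Let $\mu$ be a nonzero finite Borel measure on $\sphere$ and let $K\in\Ko$. Then either
\begin{equation}\label{sol}
\frac{\mu}{|\mu|}=\frac{\CG(K,\cdot)}{\CG(K,\sphere)},
\end{equation}
or there is an $L\in\Ko$ with $\VG(L)<\VG(K)$ and $F(L)<F(K)$.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_K$ and $d\nu=(\psi\circ h_K)\,d\mu$. Suppose that \eqref{sol} fails. By \eqref{density}, the probability measures $\nu/|\nu|$ and $\sigma/|\sigma|$ are then different, so the first exceeds the second on some Borel set $E$. By the inner regularity of $\nu$, we may take $E$ to be closed. Choose $a\in(0,1)$ with
\begin{equation}\label{a}
\frac{\sigma(E)}{|\sigma|}<a<\frac{\nu(E)}{|\nu|},
\end{equation}
and let $L_\ee=e^{a\ee}K_\ee$ for $0<\ee\le1$, where $K_\ee$ is given by \eqref{cut}.

By \eqref{incl}, $e^{-\ee}K\subset L_\ee\subset e^{\ee}K$. The mean value theorem therefore gives
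$$|G(\rho_{L_\ee}(u),u)-G(\rho_K(u),u)|\le M\ee,$$
where $M$ is the maximum of $|tG_t(t,u)|$ on the compact set of pairs $(t,u)$ with $e^{-1}\rho_K(u)\le t\le e\rho_K(u)$. Let $A=\rev(E)$. For each fixed $u$, Lemma~\ref{radial} shows that $\rho_{L_\ee}(u)=e^{\ee(a-1_A(u))}\rho_K(u)$ for small $\ee$. By dominated convergence, \eqref{sigma}, and \eqref{a},
\begin{align*}
\lim_{\ee\to0^+}\frac{\VG(L_\ee)-\VG(K)}{\ee}
&=\int_{\sphere}(a-1_A(u))\,\rho_K(u)\,G_t(\rho_K(u),u)\,du\\
&=\sigma(E)-a|\sigma|<0.
\end{align*}
Also, $h_{L_\ee}\le e^{\ee(a-1_E)}h_K$ by \eqref{incl}. Since $\varphi$ is increasing and $t\varphi'(t)=\psi(t)$ is bounded on compact subsets of $(0,\infty)$, we obtain
\begin{align*}
\limsup_{\ee\to0^+}\frac{F(L_\ee)-F(K)}{\ee}
&\le\frac{d}{d\ee}\bigg|_{\ee=0}\int_{\sphere}
\varphi\big(e^{\ee(a-1_E(v))}h_K(v)\big)\,d\mu(v)\\
&=\int_{\sphere}(a-1_E(v))\,\psi(h_K(v))\,d\mu(v)\\
&=a|\nu|-\nu(E)<0.
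\end{align*}
Thus $L=L_\ee$ has the required properties when $\ee$ is small.
\end{proof}

\section{Minkowski-type problems}\label{mink}

We can now prove the existence theorem. The limit in \eqref{c0} below exists because $G_t<0$, and \eqref{c0} is automatic if $G>0$ or if the second condition in \eqref{growth} holds. The theorem therefore contains \cite[Theorem~6.4]{GHWXY}.

\begin{theorem}\label{main}
Suppose that $G$ and $G_t$ are continuous on $(0,\infty)\times\sphere$, that $G_t<0$, and that
\begin{equation}\label{c0}
c_0=\lim_{t\to\infty}\int_{\sphere}G(t,u)\,du>-\infty.
\end{equation}
Suppose also that the continuous function $\psi:(0,\infty)\to(0,\infty)$ satisfies \eqref{psi}. Then for every finite Borel measure $\mu$ on $\sphere$ that is not concentrated on any closed hemisphere, some $K\in\Ko$ satisfies
$$\frac{\mu}{|\mu|}=\frac{\CG(K,\cdot)}{\CG(K,\sphere)}.$$
\end{theorem}

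\begin{proof}
Let $\omega$ be the common area of the caps $\Sigma_{1/2}(v)$, let
$$\eta=\omega\min_{u\in\sphere}\big(G(2,u)-G(3,u)\big)>0,$$
and let
$$\cA=\{L\in\Ko:\VG(L)\le c_0+\eta\}.$$
As $R\to\infty$, $\VG(RB^n)$ decreases strictly to $c_0$, so $\cA$ is nonempty. It is enough to show that $F$ attains a minimum on $\cA$, since the second alternative in Proposition~\ref{improve} is impossible for a minimizer.

First, every member of $\cA$ contains $B^n$. Indeed, if $L\in\Ko$ and $h_L(v)<1$ for some $v\in\sphere$, then $\rho_L\le2$ on $\Sigma_{1/2}(v)$ by \eqref{basic}. Taking $R\ge3$ with $L\subset RB^n$, we get
$$\VG(L)-c_0>\VG(L)-\VG(RB^n)
\ge\int_{\Sigma_{1/2}(v)}\big(G(2,u)-G(3,u)\big)\,du\ge\eta,$$
so $L\notin\cA$.

Next, let $m>0$ be the minimum of the continuous function $u\mapsto\int_{\sphere}\langle u,v\rangle_+\,d\mu(v)$ on $\sphere$, and put $\delta=m/(1+|\mu|)\in(0,1)$. Integrating the inequality $\langle u,v\rangle_+\le\delta+1_{\Sigma_\delta(u)}(v)$, we find that
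$$\mu(\Sigma_\delta(u))\ge m-\delta|\mu|=\delta\qquad\text{for }u\in\sphere.$$
Let $L\in\cA$ and $u\in\sphere$. The function $\varphi\circ h_L$ is nonnegative, because $B^n\subset L$, and by \eqref{basic} it is at least $\varphi(\delta\rho_L(u))$ on $\Sigma_\delta(u)$. Hence
$$F(L)\ge\delta\,\varphi(\delta\rho_L(u))_+.$$
By \eqref{psi}, $\varphi(t)\to\infty$ as $t\to\infty$, so a minimizing sequence for $F$ in $\cA$ is bounded. The Blaschke selection theorem provides a subsequence converging to a compact convex set $K\supset B^n$. Since $\VG$ and $F$ are continuous on $\Ko$, $K$ belongs to $\cA$ and minimizes $F$ there.
\end{proof}

\begin{remark}
The solution constructed in \cite{GHWXY} has $\VG(K)=|\mu|$, although this is not part of the statement there. If $G>0$ and \eqref{growth} holds, the argument above yields a solution with any prescribed value $\VG(K)=c>0$. To see this, use $\cA=\{L\in\Ko:\VG(L)\le c\}$, which contains all large balls centered at $o$. Choose $v_1,\dots,v_k\in\sphere$ so that each unit vector is within distance $\ee_0/2$ of one of them, and then $t>0$ so that $\int_{\Sigma_{\ee_0}(v_j)}G(t,u)\,du>c$ for all $j$. Let $r=t\ee_0/2$. If $h_L(v)<r$, then \eqref{basic} gives $\rho_L\le t$ on $\Sigma_{\ee_0/2}(v)$. This cap contains some $\Sigma_{\ee_0}(v_j)$, so $L\notin\cA$. Thus every member of $\cA$ contains $rB^n$, and the last paragraph of the proof applies with $\varphi-\varphi(r)$ in place of $\varphi$, a change that only adds a constant to $F$. The minimizer $K$ has $\VG(K)=c$, since otherwise a slightly smaller dilatate would lie in $\cA$ and have a smaller value of $F$.
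\end{remark}

\begin{remark}
For real-valued $G$, condition \eqref{c0} cannot simply be deleted. If $G(t,u)=-\log t$ and $\psi\equiv1$, the right-hand side of \eqref{sol} assigns to $\{v\}$ the mass $\cH(\rev(\{v\}))/\cH(\sphere)$. This is at most $1/2$, since $\rev(\{v\})$ lies in a hemisphere. So there is no solution if $\mu$ has an atom of mass greater than $|\mu|/2$.
\end{remark}

The following consequence was obtained under additional assumptions on $\phi$ in \cite[Corollary~6.5]{GHWXY} and, for $\psi\equiv1$, in \cite[Theorem~5.1]{XY}. Those assumptions exclude every $\phi$ that is integrable near $o$, such as the Gaussian density.

\begin{corollary}
Let $\mu$ and $\psi$ be as in Theorem~\ref{main}, and let $\phi:\R^n\setminus\{o\}\to(0,\infty)$ be continuous and integrable over $\R^n\setminus B^n$. Then there are $K\in\Ko$ and $\tau>0$ such that
$$\mu(E)=\tau\int_{\rev(E)}\frac{\phi(\rho_K(u)u)\,\rho_K(u)^n}{\psi(h_K(\alpha_K(u)))}\,du$$
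for all Borel sets $E\subset\sphere$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $G(t,u)=-\int_1^t\phi(ru)r^{n-1}\,dr$. Both $G$ and $G_t(t,u)=-\phi(tu)t^{n-1}<0$ are continuous, and $c_0=-\int_{\R^n\setminus B^n}\phi(x)\,dx$ is finite.
\end{proof}

We end by recovering the solution in \cite{GHWXY} of \cite[Problem~8.1]{LYZ} for $p>0$ and $q<0$. If $Q$ is a star body with positive continuous radial function $\rho_Q$, the $(p,q)$-dual curvature measure of $K\in\Ko$ relative to $Q$ is
$$\widetilde{C}_{p,q}(K,Q,E)=\frac1n\int_{\rev(E)}
h_K(\alpha_K(u))^{-p}\,\rho_K(u)^q\,\rho_Q(u)^{n-q}\,du.$$

\begin{corollary}
Let $p\ge0$, let $q<0$, let $Q$ be as above, and let $\mu$ be as in Theorem~\ref{main}. Then $\mu=\widetilde{C}_{p,q}(K,Q,\cdot)$ for some $K\in\Ko$.
\end{corollary}

\begin{proof}
With $G(t,u)=t^q\rho_Q(u)^{n-q}$ and $\psi(t)=t^p$, we have $\CG(K,\cdot)=q\,\widetilde{C}_{p,q}(K,Q,\cdot)$. Theorem~\ref{main} gives the assertion up to a positive factor. This can be removed by dilating $K$, because $\widetilde{C}_{p,q}(K,Q,\cdot)$ is homogeneous of degree $q-p\neq0$ in $K$.
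\end{proof}

\end{document}
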